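\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\large\bf F-Susy Of Every Order And The Quantum KdV Charges}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The tricritical Ising and Potts models have supercharges of spin $1/2$ and $1/3$ which generate the momentum. We prove that for every $k\ge2$ the momentum of the minimal model $c=1-3/(k(2k+1))$ is an explicit polynomial of degree $k$ in its spin $1/k$ supercharges, and we compute the normalization. More generally, let $Q_\pm$ be the non-local charges of a chiral boson, of spin $s$ with $2s\notin\mathbb Z$. The quantum KdV charge of spin $2m-1$ is a polynomial in $Q_\pm$ exactly when $(2m-1)/2s$ is an integer. At the critical point this establishes, for all even orders, a relation proposed by LeClair and Vafa. It also shows that, contrary to their expectation, the supercharges generate infinitely many local integrals of motion.
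\end{abstract}

\section{Introduction}

In two dimensions a conserved charge may have fractional spin, so the momentum may have roots other than the square root of ordinary supersymmetry. The first examples are found among the minimal models $c=1-\frac{6}{p(p+1)}$. The tricritical Ising model ($p=4$) has a current of spin $3/2$ \cite{FQS}, and the tricritical three states Potts model ($p=6$) has currents of spin $4/3$ \cite{FZ}. Their charges survive the $\phi_{1,3}$ deformation and, suitably normalized, obey \cite{Z}
\begin{equation}\label{old}
(Q_{1/2})^2=P,\qquad (Q^\pm_{1/3})^3=P .
\end{equation}
Sedra and Zerouaoui \cite{SZ} discuss the Potts model from this point of view and regard eq.~(\ref{old}) as the cases $k=2,3$ of a spin $1/k$ fractional supersymmetry (F-susy). The candidates for general $k$ are the models $p=2k$, whose field $\phi_{3,1}$ has weight $1+1/k$. Its charges come from the quantum affine symmetry of the sine-Gordon theory, generated in the left-moving sector by two non-local charges $Q_\pm$ of spin $1/p$ \cite{BL,FL}.

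The closest earlier work is that of LeClair and Vafa \cite{LV}. They proposed that for every even $p$ the momentum is a polynomial of degree $p$ in $Q_\pm$. They related its locality to a trivial coproduct and exhibited solutions for $p=2,4,6,8$. They also observed that for spin $p'/p$ the same element is an integral of motion of spin $p'$. They did not expect infinitely many local integrals of motion at a fixed coupling, and they report an unsuccessful search for one of spin $3$ at $p=4$.

We give the polynomial for all $p$, prove that it equals the momentum up to a factor, and compute this factor. For $p=2k$ the result reads
\begin{equation}\label{intro}
H_k=\frac{\pi\,(2k+1)!!}{2^k\,k!}\;\Gamma\Big(-\frac1{2k}\Big)^{2k}\,P ,
\end{equation}
where $H_k$ is defined by the recursion (\ref{rec}-\ref{newton}) below. We prove moreover that $H_{3k},H_{5k},\dots$ are explicit non-zero multiples of the quantum KdV charges $I_3,I_5,\dots$. Thus the F-susy algebra contains the whole KdV hierarchy. To our knowledge the general proof, the constants and this tower of charges are new.

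Several ingredients are borrowed. The $H_n$ are the imaginary root vectors of Damiani and Beck \cite{DB}, whose centrality at roots of unity is well known \cite{BK}. We use their description by Terwilliger \cite{T1,T2} in Rosso's shuffle algebra \cite{R}. That screening operators obey the shuffle relations only up to pole terms is a theme of \cite{Le}. The normalization rests on the Jack polynomial series of \cite{FLS} and on the Baxter relation of \cite{FS,BLZ}. Poles of that series were noticed in \cite{FLS2}, and a link between such poles and local charges is implicit in the conjectural asymptotic expansions of \cite{BLZ}.

Section 2 constructs the charges. Section 3 states and proves the theorem and applies it to the minimal models.

\section{$D=2$ Minimal Models And Their Supercharges}

We use the Coulomb gas description. Let $\varphi$ be a chiral boson on a light ray, with $\langle\varphi(x)\varphi(y)\rangle=-\log(i(x-y)+0)$, and let $J=\varphi'$. Fix $s>0$ and put
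\[
g=1+s,\qquad \gamma=\sqrt{2g},\qquad q=e^{i\pi g},\qquad \kappa=q-q^{-1},\qquad [n]=(q^n-q^{-n})/\kappa .
\]
The currents $V_\pm=\no{e^{\pm i\gamma\varphi}}$ satisfy, for signs $\sigma_j$,
\begin{equation}\label{wick}
V_{\sigma_1}(x_1)\cdots V_{\sigma_N}(x_N)=\prod_{i<j}\big(i(x_i-x_j)+0\big)^{2g\sigma_i\sigma_j}\;\no{e^{i\gamma\sum_j\sigma_j\varphi(x_j)}} .
\end{equation}
The tensor $T=\frac12\no{J^2}-\frac{is}{\gamma}J'$ has central charge $1-6s^2/g$. With respect to it $V_+$ is a screening current of weight $1$, and $V_-$ has weight $1+2s$. For $s=1/p$ this is the Coulomb gas of the $p$-th minimal model, and $V_-$ represents $\phi_{3,1}$ \cite{F,FL}.

We call \emph{test states} the vectors
\[
\Psi=\no{e^{i\sum_l\alpha_l\varphi(w_l)}}\,\Omega,\qquad \alpha_l\in\mathbb R,\quad \operatorname{Im}w_l>0 ,
\]
where $\Omega$ is the vacuum. Their span is dense in the sum of all charge sectors. Matrix elements are given by Wick's formula and vanish unless the total charge is zero.

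\subsection{The local charges}

Give $J^{(j)}$ the weight $j+1$. A \emph{local charge} of spin $r-1\geq1$ is an integral $\int\no{W}\,dx$, where $W$ is a polynomial of weight $r$ in $J,J',\dots$. Its normalized expectation value in $\Psi$ is obtained by replacing $J(x)$ with $\sum_l2\alpha_l\operatorname{Im}w_l/|x-w_l|^2$. Such functions are dense in every real Sobolev space. Hence a local charge vanishes only if $W$ is a total derivative.

The first two KdV charges are
\[
I_1=P=\frac1{2\pi}\int T\,dx,\qquad
I_3=\frac1{2\pi}\int (TT)\,dx=\frac1{2\pi}\int\no{\big(\tfrac14J^4+\mu J'^2\big)}\,dx ,
\]
with a real constant $\mu$ whose value is not needed. Since $V_+$ is a screening current, $[I_3,V_+(x)]$ is a total derivative. Since $I_3$ is even in $J$, so is $[I_3,V_-(x)]$.

The KdV charge $I_{2m-1}$ \cite{KdV} is the local charge which commutes with $I_3$ and is normalized by
\begin{equation}\label{kdv}
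I_{2m-1}=\frac1{2\pi}\int\no{\big(2^{-m}J^{2m}+\text{terms with derivatives}\big)}\,dx .
\end{equation}
This fixes it at every coupling, by the following version of a classical rigidity argument (compare \cite{LZ}).

\begin{lemma}\label{rigid}
A local charge of weight $r$ which commutes with $I_3$ is determined by its coefficient of $J^r$.
\end{lemma}

\begin{proof}
Take a non-zero such charge. Let $W_d$ be the part of its density of highest polynomial degree $d$ which is not a total derivative. The part of degree $d+2$ of the commutator comes from a single contraction with $J^4$. It gives $\int\Phi\,(J^3)'dx=0$, where $\Phi=\delta W_d/\delta J$. Write $J_j=J^{(j)}$. Taking the variational derivative, we obtain $\mathcal X\Phi=0$ for the derivation
\[
\mathcal X=\sum_j\big((J^3)^{(j+1)}-3J^2J_{j+1}\big)\frac{\partial}{\partial J_j}.
\]
Here $\mathcal XJ_0=0$ and $\mathcal XJ_1=6J_0J_1^2$. For $j\ge2$, $\mathcal XJ_j$ is $6(j+1)J_0J_1J_j$ plus a polynomial in $J_0,\dots,J_{j-1}$.

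Order the monomials lexicographically, higher derivatives first. If the leading monomial $M$ of $\Phi$ contained a derivative, $J_0J_1M$ would occur in $\mathcal X\Phi$ with a non-zero coefficient. So $\Phi$ depends on $J$ alone, and $W_d$ is a non-zero multiple of $J^r$ up to a total derivative. Applying this to the difference of two charges proves the lemma.
\end{proof}

\subsection{The non-local charges}

Write $V_\pm(f)=\int fV_\pm\,dx$ and $f_R(x)=e^{-x^2/R^2}$.

\begin{lemma}\label{charges}
For every test state $\Psi$, the vector $V_{\sigma_1}(f_{R_1})\cdots V_{\sigma_N}(f_{R_N})\Psi$ converges when all $R_j\to\infty$. The limits define operators $Q_\pm=\int V_\pm\,dx$ on a dense invariant domain. Between test states, every polynomial in $Q_\pm$ commutes with $I_3$.
\end{lemma}

\begin{proof}
In a matrix element between test states, move $x_j$ to the curve
\[
x_j=t_j+i\varepsilon j\tau_j,\qquad \tau_j=(1+t_j^2)^{1/2},\qquad t_j\in\mathbb R .
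\]
Take $\varepsilon<1/N$ so small that these curves pass below all the $w_l$. On them the $f_R$ are uniformly bounded for $R\ge1$. Moreover $|x_i-x_j|$ is comparable to $\max(\tau_i,\tau_j)$, and the distance from $x_j$ to each point of the two test states is comparable to $\tau_j$.

Relabel so that $\tau_1\ge\dots\ge\tau_N\geq\tau_{N+1}:=1$, and put $d_j=\sigma_1+\dots+\sigma_j$. By neutrality the integrand is bounded by a constant times
\[
\prod_j\tau_j^{-2g\sigma_jd_j}=\prod_j\tau_j^{-g}\Big(\frac{\tau_{j+1}}{\tau_j}\Big)^{gd_j^2}\le\prod_j\tau_j^{-g}.
\]
This is integrable because $g>1$, so the matrix elements converge. The same argument with $2N$ currents shows that the vectors converge in norm. The relation $\langle\psi,Q_+\psi'\rangle=\langle Q_-\psi,\psi'\rangle$ shows that $Q_\pm$ are well defined on the span of the limits.

Finally, insert the density of $I_3$ at a point $x$. This multiplies the integrand by a rational function of $x$ whose residues sum to zero. The residues at the points of the two test states give the commutator with $I_3$. The residue at $x_j$ is the $x_j$-derivative of a function obeying the above bound, so it integrates to zero.
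\end{proof}

\section{The Underlying $D=2$ $(1/k,1/k)$ Supersymmetry}

From now on $2s\notin\mathbb Z$, that is $q^4\ne1$. Put $X_0=Q_+$ and $Y_0=q^{-1}Q_-$, and define for $j\geq0$
\begin{equation}\label{rec}
C_{j+1}=\frac{q^2X_0Y_j-Y_jX_0}{\kappa},\qquad
X_{j+1}=\frac{[X_j,C_1]}{q^2-q^{-2}},\qquad
Y_{j+1}=\frac{[C_1,Y_j]}{q^2-q^{-2}} .
\end{equation}
The $C_n$ commute with each other \cite{DB}. Let $H_n$ be their Newton polynomials:
\begin{equation}\label{newton}
\sum_{n\ge1}H_n\frac{t^n}{n}=\log\Big(1+\sum_{n\ge1}C_nt^n\Big).
\end{equation}
Each term of $H_n$ contains $n$ factors $Q_+$ and $n$ factors $Q_-$.

\begin{theorem}
Let $s>0$, $2s\notin\mathbb Z$ and $m\ge1$. The charge $I_{2m-1}$ is a polynomial in $Q_\pm$ if and only if $n=(2m-1)/2s$ is an integer. In that case, between all test states,
\begin{equation}\label{main}
H_n=\frac{2\sqrt\pi\,(1+s)^m\,\Gamma(n+m-\frac12)}{m!\,(n-1)!}\;\Gamma(-s)^{2n}\;I_{2m-1}.
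\end{equation}
\end{theorem}

The condition is necessary by scaling: a neutral monomial in $Q_\pm$ has even length $2n$ and spin $2ns$. To prove eq.~(\ref{main}) we compute the coproduct of $H_n$, deduce that $H_n$ is local, and find the constant from a Coulomb gas on the circle.

\subsection{The coproduct}

Here $q$ is an indeterminate. Consider linear combinations of words in two letters $a,b$ of charges $+1,-1$, and write $d(u)$ for the total charge of a word $u$. The shuffle product $u\star v$ is the sum of all interlacings of $u$ and $v$. Each has a factor $q^{2\sigma\sigma'}$ for every pair in which a letter of $v$, of charge $\sigma'$, precedes a letter of $u$, of charge $\sigma$.

The coproduct $\Delta$ cuts a word in two in all possible ways. It is multiplicative for the product
\[
(u\otimes v)(u'\otimes v')=q^{2d(v)d(u')}(u\star u')\otimes(v\star v').
\]
Commutators, exponentials and logarithms refer to $\star$, while juxtaposition with $a$ or $b$ means concatenation.

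Let $\cR$ be the algebra generated under $\star$ by $a$ and $b$ over the ring $\mathbb C[q^{\pm1},(q^2-q^{-2})^{-1}]$. Starting from $X_0=a$ and $Y_0=b$, eqs.~(\ref{rec}-\ref{newton}) define elements of $\cR$, for which we keep the same names. Put $C_0=1$ and $N_n=aC_{n-1}b$. We quote the following identities from \cite[Theorem 1.7 and Section 3]{T1} and \cite[Sections 7--9]{T2}:
\begin{gather}
X_j=aC_j,\qquad Y_j=C_jb,\qquad \kappa\,C_{i+j+1}=q^2X_i\star Y_j-Y_j\star X_i,\label{T1}\\
H_n=[2n]N_n,\qquad [X_j,N_n]=\kappa X_{j+n},\qquad [N_n,Y_j]=\kappa Y_{j+n},\label{T2}\\
A(t):=\sum_{n\ge0}(ab)^nt^n=e^{\Lambda},\qquad
\Lambda=\sum_{n\ge1}\frac{(-1)^{n-1}[n]}{n}N_nt^n=\sum_{n\ge1}\frac{(-1)^{n-1}H_n\,t^n}{n(q^n+q^{-n})}.\label{T3}
\end{gather}
Let $\tilde A(t)=\sum_{n\geq0}(ba)^nt^n$ and $S(t)=A(t)+\tilde A(t)$.

\begin{lemma}\label{alg}
We have
\begin{gather}
\Delta H_n-H_n\otimes1-1\otimes H_n\in(q^n+q^{-n})\,\cR\otimes\cR,\label{prim}\\
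\log(S/2)-\Lambda\in\cR[[t]].\label{logS}
\end{gather}
\end{lemma}

\begin{proof}
By eq.~(\ref{T2}) the derivation $\operatorname{ad}N_n$ sends $a$ and $b$ into $\cR$. Hence $\operatorname{ad}\Lambda$ preserves $\cR[[t]]$. Put $\mathcal M=\cR[[t]]\star A$.

Let $\delta_L$ delete an initial $a$, and let $\delta_R$ delete a final $b$, both giving zero on other words. They obey
\begin{align*}
\delta_L(u\star v)&=\delta_Lu\star v+q^{2d(u)}u\star\delta_Lv,\\
\delta_R(u\star v)&=u\star\delta_Rv+q^{-2d(v)}\delta_Ru\star v,
\end{align*}
so they preserve $\cR$. Also $\delta_LN_n=Y_{n-1}$ and $\delta_RN_n=X_{n-1}$ lie in $\cR$. Since $\Lambda$ is neutral, for $\delta=\delta_L$ or $\delta_R$ we get
\[
\delta A=\Big(\int_0^1e^{\tau\operatorname{ad}\Lambda}(\delta\Lambda)\,d\tau\Big)\star A\in t\mathcal M .
\]
In particular $\delta_L$ and $\delta_R$ preserve $\mathcal M$.

Inspection of the words gives
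\[
\Delta A=A\otimes A+t^{-1}\,\delta_RA\otimes\delta_LA,\qquad t\tilde A=\delta_L\delta_RA .
\]
Therefore $\Delta A=e^{\rho}\,e^{\Lambda\otimes1+1\otimes\Lambda}$ and $S/2=e^{\rho'}\star e^\Lambda$, with $\rho\in t(\cR\otimes\cR)[[t]]$ and $\rho'\in t\cR[[t]]$. Take logarithms by the Campbell--Hausdorff formula. Every correction is an iterated commutator containing $\rho$ or $\rho'$, so it has coefficients in $\cR\otimes\cR$ or $\cR$ respectively. This gives eq.~(\ref{logS}) and, by eq.~(\ref{T3}), also eq.~(\ref{prim}).
\end{proof}

\subsection{Locality}

We now let $g$ vary, keeping $s=g-1$ and $q=e^{i\pi g}$. Let $f_\pm$ be Schwartz functions. Associate $f_+V_+$ to the letter $a$ and $q^{-1}f_-V_-$ to the letter $b$. To a word of length $N$ associate the integral over $x_1<\dots<x_N$ of the corresponding product of currents. This converges for small $g>0$. For a combination $u$ of words with $n_+$ letters $a$ and $n_-$ letters $b$, the result has the form
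\begin{equation}\label{kernel}
u[f]=\frac1{n_+!\,n_-!}\int K_u(x)\prod_jf_{\sigma_j}(x_j)\;\no{e^{i\gamma\sum_j\sigma_j\varphi(x_j)}}\,d^Nx ,
\end{equation}
with $K_u$ symmetric in the variables of each sign.

By eq.~(\ref{wick}), $V_\sigma(x)V_{\sigma'}(y)=q^{2\sigma\sigma'}V_{\sigma'}(y)V_\sigma(x)$ for $x>y$. Hence $(u\star v)[f]=u[f]\,v[f]$. For $u\in\cR$ it follows that $u[f]$ is the polynomial $u$ evaluated on $V_+(f_+)$ and $q^{-1}V_-(f_-)$. Thus $K_u$ is a linear combination of the prefactors in eq.~(\ref{wick}), with permuted arguments. These prefactors are boundary values, with polynomial bounds, from the tube $\operatorname{Im}x_1<\dots<\operatorname{Im}x_N$. They are therefore tempered distributions, entire in $g$.

Consequently, for $u\in\cR$ the kernel $K_u$ continues holomorphically to all $g$ with $q^4\neq1$, and eq.~(\ref{kernel}) remains valid at the physical coupling.

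\begin{lemma}\label{local}
Suppose $2ns=2m-1$ and $2s\notin\mathbb Z$. There is a homogeneous polynomial $\mathcal D$ of degree $2m$ such that
\begin{equation}\label{loc}
H_n[f]=\int dx\;\Big[\mathcal D(\partial_1,\dots,\partial_{2n})\prod_jf_{\sigma_j}(x_j)\,\no{e^{i\gamma\sum_j\sigma_j\varphi(x_j)}}\Big]_{x_1=\dots=x_{2n}=x}.
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be a non-empty proper subset of the variables. Consider the open set where all variables of $E$ lie to the left of all the others. There
\[
K_{H_n}=\prod_{i\in E,\,j\notin E}\big(i(x_i-x_j)\big)^{2g\sigma_i\sigma_j}\;\sum K_{u'}(x_E)\,K_{u''}(x_{E^c}),
\]
where $\sum u'\otimes u''$ is the part of $\Delta H_n$ whose first factor has the letters of $E$. For small $g$ this is the definition of $\Delta$, and it extends by analytic continuation.

By eq.~(\ref{prim}) the right side is $q^n+q^{-n}$ times a distribution holomorphic for $q^4\ne1$. It vanishes at $2ns=2m-1$, where $q^{2n}=-1$. These open sets cover the complement of the diagonal $x_1=\dots=x_{2n}$, so $K_{H_n}$ is supported on the diagonal.

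The kernel is also translation invariant, and homogeneous of degree $-2ng=-(2n-1)-2m$. It is therefore a combination of derivatives of order $2m$ of $\prod_{j>1}\delta(x_j-x_1)$.
\end{proof}

Put $f_\pm=f_R$ in eq.~(\ref{loc}) and let $R\to\infty$. The left side tends to $H_n$ by Lemma \ref{charges}. On the right, the term in which all derivatives act on $f_R$ is $O(R^{1-2m})$. The other terms with derivatives of $f_R$ are $O(1/R)$, since matrix elements of $J(x)$ between test states are $O(x^{-2})$.

Thus $H_n$ is a local charge of weight $2m$. Its coefficient of $J^{2m}$ is $(2g)^m\Pi$, where
\[
\Pi=\mathcal D(i\sigma_1,\dots,i\sigma_{2n}).
\]
It commutes with $I_3$ by Lemma \ref{charges}. Lemma \ref{rigid} and eq.~(\ref{kdv}) now give
\begin{equation}\label{HPi}
H_n=2\pi(4g)^m\,\Pi\;I_{2m-1}.
\end{equation}
It remains to compute $\Pi$.

\subsection{The normalization}

Map the line to the circle by $x=-\cot(\theta/2)$ and $z=e^{i\theta}$, with $0<\theta<2\pi$. For an integer $\ell\ge0$ choose
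\[
f_\pm(x)=\Big(\frac{d\theta}{dx}\Big)^{1-g}z^{\pm\ell}F(z),\qquad F(z)=\exp\big(1-(1-z)^{-1/2}\big).
\]
The function $F$ is holomorphic in the unit disk with $F(0)=1$, and it vanishes to infinite order at $z=1$. So $f_\pm$ are Schwartz functions.

For neutral $u$ put $\omega(u)=\langle\Omega,u[f]\Omega\rangle$. If $u\in\cR$, this is holomorphic in $g$ for $q^4\ne1$. Under the hypotheses of Lemma \ref{local}, $\omega(H_n)$ is a polynomial in $\ell$ by eq.~(\ref{loc}). Its leading term is
\begin{equation}\label{top}
\Pi\,\ell^{2m}\int_0^{2\pi}F(z)^{2n}d\theta=2\pi\,\Pi\,\ell^{2m}.
\end{equation}

Let $Z_n$ be the sum of all neutral words of length $2n$, and let $Z(t)=\sum_{n\geq0}Z_nt^n$. Define $L_n$ by
\[
\log\omega(Z(t))=\sum_{n\ge1}L_nt^n .
\]

\begin{lemma}\label{baxter}
At each order in $t$ and for small $g>0$,
\begin{equation}\label{TQ}
\omega\Big(\log\frac{S(\kappa^2t)}2\Big)=\frac12\sum_n(q^n-q^{-n})^2L_nt^n+\log\cosh\Big(\frac12\sum_n(q^{2n}-q^{-2n})L_nt^n\Big).
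\end{equation}
\end{lemma}

\begin{proof}
We first show that $\omega(u\star v)=\omega(u)\omega(v)$ if $u,v$ are neutral and $v$ is invariant under cyclic rotation of words. Since $|z_i-z_j|^2=(x_i-x_j)^2\frac{d\theta_i}{dx_i}\frac{d\theta_j}{dx_j}$, a neutral word contributes to $\omega$ the ordered integral of
\begin{equation}\label{gas}
\prod_{i<j}|z_i-z_j|^{2g\sigma_i\sigma_j}\prod_jz_j^{\sigma_j\ell}F(z_j)\,d\theta_j .
\end{equation}
In $\omega(u\star v)$ the variables $z_i$ of $u$ and $z'_j$ of $v$ are coupled by $\prod_{i,j}(1-z_j'/z_i)^{2g\sigma_i\sigma'_j}$. In this factor and in $\prod F(z'_j)$, replace $z'_j$ by $rz_j'$ with $r<1$. Together they become a convergent power series in the $z'_j$ with constant term $1$. The rest of the integrand of $v$ is invariant under a common rotation of the $z'_j$, so only the constant term contributes.

Letting $r\to1$ by dominated convergence proves the claim. It also shows that $F$ may be replaced by $1$ in $\omega(v)$. The claim applies to the coefficients of $S$ and $Z$. In particular $\omega(\log(S/2))=\log\omega(S/2)$.

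Next we check Baxter's relation in the form
\begin{equation}\label{bax}
S(\kappa^2t)\star Z(t)=Z(q^2t)+Z(q^{-2}t).
\end{equation}
The coefficient on the left of a neutral word of length $2n$ is $t^n$ times a sum over its neutral alternating subwords, the empty one being counted twice. A selected letter has weight $\kappa$. An unselected letter of charge $\sigma$ has weight $q^{2\sigma e}$, where $e$ is the charge of the selected letters to its right.

The unselected letters have total charge zero, so $e$ may be shifted by a constant. We can then take $e=\frac12$ while the subword awaits an $a$, and $e=-\frac12$ while it awaits a $b$. The sum becomes the trace of the product, along the word, of the matrices
\[
M_a=\begin{pmatrix}q&\kappa\\0&q^{-1}\end{pmatrix},\qquad M_b=\begin{pmatrix}q^{-1}&0\\ \kappa&q\end{pmatrix}.
\]
Both have determinant $1$ and the eigenvector $(1,-1)$ with eigenvalue $q^{-1}$. The trace is therefore $q^{2n}+q^{-2n}$, which proves eq.~(\ref{bax}). Apply $\omega$, divide by $2\omega(Z(t))$ and take the logarithm to obtain eq.~(\ref{TQ}).
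\end{proof}

The number $\omega(Z_n)$ is $(n!)^{-2}$ times the unordered integral of (\ref{gas}) with $F=1$. Fendley, Lesage and Saleur evaluated it with Jack polynomials \cite[eqs.~(2.6), (3.2)--(3.4)]{FLS}. For $0<g<1/2$ their result is $\omega(Z(t))=\mathcal Z(0)$, where
\begin{gather}
\mathcal Z(y)=\sum_{n\geq0}t^n\sum_{\lambda_1\ge\dots\ge\lambda_n\ge0}\ \prod_{i=1}^n\chi\big(y+\lambda_i+g(n-i)\big),\label{jack}\\
\chi(y)=\chi_0\,\frac{\Gamma(y+g)\,\Gamma(y+\ell+g)}{\Gamma(y+1)\,\Gamma(y+\ell+1)},\qquad \chi_0=\frac{4\pi^2}{\Gamma(g)^2},\nonumber
\end{gather}
and the $\lambda_i$ are integers.

\begin{lemma}\label{poles}
$L_n$ continues meromorphically to $\re g>0$. Its poles are at most simple and occur only where $2ns\in\mathbb Z$. Near $2ns=2m-1$,
\[
L_n=\frac{\eta_{n,2m}(\ell)}{2m-1-2ns}+O(1),
\]
where $\eta_{n,2m}$ is a polynomial in $\ell$ of degree at most $2m$. Its coefficient of $\ell^{2m}$ is
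\begin{equation}\label{etatop}
\frac{(-1)^{n-1}}{n}\binom{ng-1}{n-1}\binom{ns}{2m}\chi_0^n .
\end{equation}
\end{lemma}

\begin{proof}
Separating the terms with $\lambda_n=0$ in eq.~(\ref{jack}) gives
\[
\mathcal Z(y)=\mathcal Z(y+1)+t\chi(y)\mathcal Z(y+g).
\]
Put $L(y)=\log\mathcal Z(y)$, $\eta(y)=L(y)-L(y+1)$ and $\xi(y)=L(y)-L(y+g)$. A subscript $n$ denotes the coefficient of $t^n$, so that $L_n=L_n(0)$. Then for $0<g<1/2$
\begin{equation}\label{diff}
1-e^{-\eta}=t\chi\,e^{-\xi},\qquad L_n(y)=\sum_{j\ge0}\eta_n(y+j).
\end{equation}

Say that a function $h(y,g)$ has \emph{type} $n$ if it is holomorphic for $\re y\ge0$, $\re g>0$ and has an asymptotic expansion
\[
h\sim\sum_{r\ge0}h_r\,y^{2ns-r}\qquad(y\to\infty),
\]
locally uniformly in $g$. Here each $h_r$ is required to be a polynomial in $\ell$ of degree at most $r$, holomorphic in $g$. Let $\bar h$ be the series obtained by keeping only the term $\ell^r$ of each $h_r$. Under multiplication the types add and the series $\bar h$ multiply. By Stirling's formula $\chi$ has type $1$, with $\bar\chi=\chi_0\,y^{2s}(1+\ell/y)^s$.

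We show by induction that $\eta_n$ and $\xi_n$ continue to functions of type $n$, with $\bar\xi_n=g\bar\eta_n$. By eq.~(\ref{diff}), $\eta_n$ is a polynomial in $\chi,\xi_1,\dots,\xi_{n-1}$ of total type $n$. Let $\eta_{n,r}$ be its expansion coefficients. For any $R>2n\re s+1$ we have, with the Hurwitz function $\zeta$,
\begin{equation}\label{hur}
L_n(y)=\eta_n(y)+\sum_{r<R}\eta_{n,r}\,\zeta(r-2ns,y+1)+\mathcal E_R(y),
\end{equation}
where $\mathcal E_R$ is holomorphic and $O(|y|^{2n\re s-R+1})$. This gives the continuation of $L_n(y)$.

In $\xi_n$ the Hurwitz functions occur through the differences $\zeta(\beta,y+1)-\zeta(\beta,y+1+g)$. These are entire in $\beta$ and independent of $\ell$. They have expansions in powers $y^{-\beta-j}$ with leading term $g\,y^{-\beta}$. Since $R$ is arbitrary, $\xi_n$ has type $n$ and $\bar\xi_n=g\bar\eta_n$. This completes the induction.

The statements on the poles follow from eq.~(\ref{hur}), because $\zeta(\beta,1)$ has only a simple pole, at $\beta=1$, with residue $1$. Finally $1-e^{-\bar\eta}=t\bar\chi\,e^{-g\bar\eta}$, and Lagrange inversion in the variable $1-e^{-\bar\eta}$ gives
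\[
\bar\eta_n=\frac{(-1)^{n-1}}n\binom{ng-1}{n-1}\chi_0^n\,y^{2ns}(1+\ell/y)^{ns}.
\]
Its coefficient of $\ell^{2m}y^{2ns-2m}$ is (\ref{etatop}).
\end{proof}

\begin{proof}[End of the proof of the theorem]
Continue eq.~(\ref{TQ}) in $g$ to the physical coupling, where $q^4\neq1$. By Lemma \ref{poles} each $(q^{2j}-q^{-2j})L_j$ is holomorphic, so the $\log\cosh$ term has no pole. By eqs.~(\ref{T3}) and (\ref{logS}), it follows that
\[
\frac{(-1)^{n-1}\kappa^{2n}}{n(q^n+q^{-n})}\,\omega(H_n)-\frac12(q^n-q^{-n})^2L_n
\]
is holomorphic at $2ns=2m-1$. Near this point $(q^n-q^{-n})^2\to-4$, and to first order $q^n+q^{-n}=\pi(-1)^{n+m}(2ns-2m+1)$. The cancellation of the poles gives
\[
\omega(H_n)=2\pi n(-1)^{m-1}\kappa^{-2n}\eta_{n,2m}(\ell).
\]
Compare the coefficients of $\ell^{2m}$ by eqs.~(\ref{top}) and (\ref{etatop}), and use $-\chi_0/\kappa^2=\Gamma(-s)^2$. We find
\[
\Pi=(-1)^m\,\Gamma(-s)^{2n}\binom{n+m-\frac32}{n-1}\binom{m-\frac12}{2m}
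=\frac{\Gamma(-s)^{2n}\,\Gamma(n+m-\frac12)}{\sqrt\pi\;4^m\,m!\,(n-1)!}.
\]
Substitution in eq.~(\ref{HPi}) yields eq.~(\ref{main}).
\end{proof}

\subsection{The minimal models}

Take $s=1/p$ with $p\geq3$. Since $Q_+$ commutes with $T(x)$, the three fields
\[
G_-=q^{-1}V_-,\qquad G_0=\frac{q^2Q_+G_--G_-Q_+}{\kappa},\qquad G_+=\frac{[Q_+,G_0]}{q^2-q^{-2}}
\]
are primary of weight $1+2/p$. They are the screened vertex operators of $\phi_{3,1}$ \cite{F,FL}. Their integrals are the supercharges $Y_0$, $C_1$ and $X_1$, of spin $2/p$ with respect to $T$.

\begin{corollary}
Consider the Coulomb gas realization of the minimal model $p=2k$, $k\geq2$. For every $m\ge1$, $I_{2m-1}$ is a homogeneous polynomial of degree $(2m-1)k$ in the three spin $1/k$ supercharges. It is given by eq.~(\ref{main}) with $n=(2m-1)k$. In particular eq.~(\ref{intro}) holds. For odd $p$, no $I_{2m-1}$ is a polynomial in the supercharges.
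\end{corollary}

\begin{proof}
By eq.~(\ref{rec}), $Y_j$ is homogeneous of degree $j+1$ in $Y_0$ and $C_1$. By eq.~(\ref{T1}), $\kappa C_{j+2}=q^2X_1Y_j-Y_jX_1$. Hence $C_n$ and $H_n$ are homogeneous of degree $n$ in $Y_0,C_1,X_1$. Now apply the theorem, noting that $(2m-1)p/2$ is an integer exactly when $p$ is even.
\end{proof}

The identity holds between arbitrary products of vertex operators, so it is inherited by the screened correlators of the minimal model. The right-moving sector gives $\bar P$ in the same way.

For the tricritical Ising model ($k=2$), expansion of $H_2=2C_2-C_1^2$ gives
\begin{multline}\label{tim}
(Q_+Q_-)^2+(Q_-Q_+)^2-Q_+^2Q_-^2-Q_-^2Q_+^2-Q_+Q_-^2Q_+-Q_-Q_+^2Q_-\\
=960\pi\,\Gamma(3/4)^4\,P .
\end{multline}
The left side is $2H_2$, and it is the polynomial of \cite[eq.~(2.26)]{LV}. The element $H_6$ is the spin $3$ charge that was sought there.

The constant in eq.~(\ref{tim}) can be checked independently. Contract the two-point function of the currents $G$ with the bilinear form which defines $H_2$. Selberg's integral gives $\mathcal N(i(x-y)+0)^{-3}$, with
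\[
\mathcal N=\frac{8\pi^2\cos(\pi g)\,\Gamma(3g-1)}{\kappa^2(2g-1)\,\Gamma(g)^3}=\frac{56}{\pi}\,\Gamma(3/4)^4\qquad(g=5/4).
\]
The standard $N=1$ operator product then predicts $H_2=6\pi^2\mathcal NP/c$. At $c=7/10$ this agrees with eq.~(\ref{tim}).

For the tricritical three states Potts model ($k=3$) we obtain the cubic relation
\begin{equation}
3C_3-3C_1C_2+C_1^3=\frac{35\pi}{16}\,\Gamma(-1/6)^6\,P ,
\end{equation}
while $H_9,H_{15},\dots$ give $I_3,I_5,\dots$. This is the Coulomb gas counterpart of the second relation in eq.~(\ref{old}). For general $k$, the power $Q^k$ is replaced by the polynomial $H_k$ in three charges.

We have used charges and not superfields for a reason. The Potts superfield of \cite{SZ} has components of weight $8/21$. The weights of the $c=6/7$ model have the form $(j^2-1)/168$ with integer $j$, up to adding non-negative integers. Since $65$ is not a square, those components cannot be local fields of the model.

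Finally, part of the result carries over to the massive theory. There the charges act on a soliton of rapidity $\vartheta$ as $\nu$ times the two off-diagonal $2\times2$ matrix units, with $\nu\propto e^{s\vartheta}$, and on several solitons through the coproduct \cite{BL,LV}. On one soliton eq.~(\ref{rec}) gives
\[
1+\sum_{n\geq1}C_nt^n=\frac{\operatorname{diag}\big(\kappa^2+q^{2}\nu^2t,\ \kappa^2+q^{-2}\nu^2t\big)}{\kappa^2+\nu^2t}.
\]
When $2ns=2m-1$, eq.~(\ref{prim}) therefore shows that on every multi-soliton state
\[
H_n=2\sum_j\Big(\frac{\nu_j}{2\sin\pi g}\Big)^{2n}\ \propto\ \sum_je^{(2m-1)\vartheta_j},
\]
which is the eigenvalue of the local charge of spin $2m-1$. The normalized operator identity (\ref{main}) is proved here at the critical point only. Its off-shell extension to the massive theory remains open.

\end{document}
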